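\documentclass[preprint,showpacs,preprintnumbers,amsmath,amssymb]{revtex4}

\usepackage{bm}
\usepackage{amssymb}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Comment on the Joule heat of Hodgkin-Huxley neurons:
Its exact minimum for a given waveform, spike width or firing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An earlier Comment [H. Hasegawa, arXiv preprint (2011)] identified the power
consumed by a Hodgkin-Huxley (HH) neuron with the Joule heat in its ion
channels, whose mean value is {\it positive}. We determine {\it how small} this
heat can be when the channels close at finite rates and otherwise obey
arbitrary kinetics. For a given voltage trace, the minimum at every instant
follows from one scalar differential equation, which includes the leakage, the
input and voltage-dependent closing rates. For Na and K conductances with
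closing rates not exceeding $\beta$, we also find the minimum over all
waveforms of given period, width, trough and peak. If only the mean firing
rate $f$ and the spike height $A\Delta$ are given, where
$\Delta=V_{\rm Na}-V_{\rm K}$, the minimum heat per spike is
$C\Delta^2[A\rho+(1-\rho^2)\artanh(A/\rho)]$ with $\rho=\tanh(\beta/4f)$.
All three minima are attained, and they exceed the capacitive minimum in
common use.
\end{abstract}

\maketitle
\newpage
The energy which a neuron must spend in order to fire has long been debated.
Moujahid {\it et al.} \cite{Moujahid11} computed the rate at which the
batteries of the membrane circuit lose energy, and Hasegawa \cite{Hasegawa11}
proposed to measure the consumption by the Joule heat instead. Both used the
Hodgkin-Huxley (HH) model \cite{Hodgkin52},
\begin{eqnarray}
C\dot V &=& -I_{\rm Na}-I_{\rm K}-I_{\rm L}+I,
\label{eq:A1}\\
I_i &=& G_i\,(V-V_i)\hspace{1.9cm}(i={\rm Na,\ K,\ L}),
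\label{eq:A2}\\
\dot\xi &=& a_\xi(1-\xi)-b_\xi\,\xi\hspace{1cm}(\xi=m,\ h,\ n),
\label{eq:A3}
\end{eqnarray}
with conductances $G_{\rm Na}=g_{\rm Na}m^3h$, $G_{\rm K}=g_{\rm K}n^4$ and
$G_{\rm L}=g_{\rm L}$. Here $V$ is the membrane potential and $I$ is the input
current. Whenever numbers are needed we take $C=1$ $\mu$F/cm$^2$,
$g_{\rm L}=0.3$ mS/cm$^2$, $V_{\rm Na}=50$ mV, $V_{\rm K}=-77$ mV and
$V_{\rm L}=-54.5$ mV. Of the opening rates $a_\xi$ we use only that they are
nonnegative. The closing rates, in ms$^{-1}$, are
\begin{eqnarray}
b_m=4e^{-(V+65)/18},\quad
b_h=\frac{1}{1+e^{-(V+35)/10}},\quad
b_n=0.125\,e^{-(V+65)/80}. \nonumber
\end{eqnarray}

The power recommended in Ref.~\cite{Hasegawa11}, called method B there, is
\begin{eqnarray}
P_B &=& CV\dot V+\sum_i G_i\,(V-V_i)^2 .
\label{eq:A4}
\end{eqnarray}
Its time average $\bar P_B$ is positive, but this leaves open how much of it
is unavoidable. The usual lower bound rests on the fact that Na ions must
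supply at least the net inward current
\cite{Hodgkin75,Crotty06,Alle09,Carter09}. Without leakage and input, a spike
of height $A\Delta$ therefore costs at least the capacitive minimum
$C\Delta^2A$, where $\Delta=V_{\rm Na}-V_{\rm K}$. This bound ignores the
overlap of Na and K currents, which made up 1092 of the 1168 nC/cm$^2$ of Na
entry per spike in the HH simulation of Ref.~\cite{Moujahid12}. Experiments and
simulations show that narrow spikes are expensive \cite{Carter09,Hasenstaub10},
and that the overlap is reduced by optimizing channel parameters
\cite{Sengupta10}. The closest earlier theory is that of Stemmler {\it et al.}
\cite{Stemmler11}, according to which the cheapest spike of given height uses
intense, short-lived currents (the bang-bang principle). Tong and Sepulchre
\cite{Tong26} have recently minimized a different quantity, the work done by
the stimulus. To our knowledge, the exact minimum of the Joule heat for
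channels which close at finite rates has not been obtained, and we derive it
in the following.

We retain a single property of the gating. Equation (\ref{eq:A3}) gives
$\dot\xi\ge-b_\xi\xi$, and hence
\begin{eqnarray}
\dot G_i &\ge& -\beta_i(V)\,G_i\hspace{1cm}(i={\rm Na,\ K}),
\label{eq:B1}
\end{eqnarray}
with $\beta_{\rm Na}=3b_m+b_h$ and $\beta_{\rm K}=4b_n$. The same inequality
holds for the mean conductance of any Markov channel model, $\beta_i$ being the
largest total rate of leaving a conducting state. We call a pair of
nonnegative, locally bounded conductances {\it admissible} if it satisfies
Eq.~(\ref{eq:B1}) in the sense that $G_i(t)\exp(\int_0^t\beta_i\,dt')$ is
nondecreasing. Thus channels may open arbitrarily fast, and upward jumps are
allowed \cite{Note}. The functions $\beta_i(V)$ are assumed continuous, and
$V_{\rm K}<V<V_{\rm Na}$ throughout.

We distinguish three cases I, II and III, according to how much is known about
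the firing.

In case I the traces $V(t)$ and $I(t)$ are given for $t\ge0$. They fix the net
inward current $J=C\dot V+I_{\rm L}-I$ through the Na and K channels. We assume
that $V$ and $J$ are continuously differentiable. Let $x_*$ solve
\begin{eqnarray}
\dot x_* &=& F(t,x_*),\hspace{1cm}x_*(0)=\max\{J(0),0\},
\label{eq:B2}\\
F(t,x) &=& \max\{-\lambda_1x,\ \dot J-\lambda_2(x-J)\},
\label{eq:B3}
\end{eqnarray}
where $\lambda_1=\beta_{\rm Na}+\dot V/(V_{\rm Na}-V)$ and
$\lambda_2=\beta_{\rm K}-\dot V/(V-V_{\rm K})$. Then every admissible pair which
produces the trace satisfies
\begin{eqnarray}
P_B(t) &\ge& CV\dot V+\Delta\,x_*-J\,(V-V_{\rm K})+g_{\rm L}(V-V_{\rm L})^2
\hspace{0.6cm}\mbox{(case I)},
\label{eq:I}
\end{eqnarray}
and one such pair gives equality at all times.

In cases II and III the waveform is free. We assume that the conductances are
bounded, that $\beta_{\rm Na},\beta_{\rm K}\le\beta$ with a constant $\beta>0$,
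and that $I$ is a constant between $-g_{\rm L}(V_{\rm L}-V_{\rm K})$ and
$g_{\rm L}(V_{\rm Na}-V_{\rm L})$. This range, from $-6.75$ to $31.35$
$\mu$A/cm$^2$, contains the firing regime studied in Ref.~\cite{Hasegawa11}.
We put $v=(V-V_{\rm K})/\Delta$ and absorb the leakage and the input into
\begin{eqnarray}
C\gamma_1=G_{\rm Na}+\frac{g_{\rm L}(V_{\rm L}-V_{\rm K})+I}{\Delta},\qquad
C\gamma_2=G_{\rm K}+\frac{g_{\rm L}(V_{\rm Na}-V_{\rm L})-I}{\Delta}.
\label{eq:B4}
\end{eqnarray}
The added constants are nonnegative, so that both functions
$y_i=e^{\beta t}\gamma_i$ are nonnegative and nondecreasing. Equation
(\ref{eq:A1}) becomes
\begin{eqnarray}
\dot v &=& \gamma_1(1-v)-\gamma_2v .
\label{eq:B5}
\end{eqnarray}
The mean Joule heat of this two-branch circuit is
\begin{eqnarray}
W &=& C\Delta^2\;\overline{\gamma_1(1-v)^2+\gamma_2v^2}
\;=\;C\Delta^2\;\overline{\gamma_2v},
\label{eq:B6}
\end{eqnarray}
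because the two integrands differ by the total derivative $(1-v)\dot v$.
Substituting Eq.~(\ref{eq:B4}), we obtain
\begin{eqnarray}
\bar P_B &=& W-g_{\rm L}(V_{\rm Na}-V_{\rm L})(V_{\rm L}-V_{\rm K})
-I\,(V_{\rm Na}+V_{\rm K}-2\bar V).
\label{eq:B7}
\end{eqnarray}
In particular $\bar P_B=W$ when $g_{\rm L}=I=0$.

In case II the neuron fires with period $T$. The potential starts from its
minimum $v_0$ at $t=0$, reaches its maximum $v_1=v_0+A$ at some time $t_1$, and
is back at $v_0$ at $t=w\le T$, where $w$ is the spike width. Then
\begin{eqnarray}
WT &\ge& C\Delta^2\,\min\Phi\hspace{2cm}\mbox{(case II)},
\label{eq:II}
\end{eqnarray}
with
\begin{eqnarray}
\Phi &=& A(r_+-r_-)+r_+(1-r_+)S_++r_-(1-r_-)S_-
+\kappa v_0(1-r_-)\left(S_-+\frac{r_+}{r_-}S_+\right),
\label{eq:B8}\\
S_+ &=& \ln\frac{r_+-v_0}{r_+-v_1},\qquad
S_-=\ln\frac{v_1-r_-}{v_0-r_-},\qquad
\kappa=\frac{e^{-\beta w}-e^{-\beta T}}{1-e^{-\beta w}} .
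\label{eq:B9}
\end{eqnarray}
The minimum is taken over the one-parameter family
\begin{eqnarray}
0<r_-<v_0,\qquad v_1<r_+<1,\qquad
\frac{r_+}{1-r_+}=e^{\beta T}\frac{r_-}{1-r_-}.
\label{eq:B10}
\end{eqnarray}
If this family is empty, no such firing is possible.

In case III the firing may be irregular. A spike is an upward passage of $v$
through an interval of length $A$, followed by a downward passage through the
same interval. The interval may change from spike to spike. If spikes occur one
after another at a mean rate $f>0$, then $A<\rho$ and
\begin{eqnarray}
W &\ge& fC\Delta^2\left[A\rho+(1-\rho^2)\artanh\frac{A}{\rho}\right],
\quad\rho=\tanh\frac{\beta}{4f}
\hspace{0.6cm}\mbox{(case III)}.
\label{eq:III}
\end{eqnarray}
If the average in Eq.~(\ref{eq:B6}) does not converge, $W$ denotes its lower
limit. Equality in Eqs.~(\ref{eq:II}) and (\ref{eq:III}) is reached by
admissible conductances with $g_{\rm L}=I=0$ and
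$\beta_{\rm Na}=\beta_{\rm K}=\beta$, for all values of the parameters for
which the right-hand sides are defined.

We first derive Eq.~(\ref{eq:I}). Let $x=-I_{\rm Na}$, so that
$I_{\rm K}=x-J$. The Joule heat in these two channels is
\begin{eqnarray}
x\,(V_{\rm Na}-V)+(x-J)(V-V_{\rm K}) &=& \Delta\,x-J\,(V-V_{\rm K}),
\label{eq:C1}
\end{eqnarray}
and it suffices to minimize $x$. Since $G_{\rm Na}=x/(V_{\rm Na}-V)$ and
$G_{\rm K}=(x-J)/(V-V_{\rm K})$, the two conditions (\ref{eq:B1}) read
\begin{eqnarray}
\dot x\ge-\lambda_1x,\qquad \dot x-\dot J\ge-\lambda_2(x-J),
\label{eq:C2}
\end{eqnarray}
which together are equivalent to $\dot x\ge F(t,x)$. Nonnegativity of the
conductances requires $x(0)\ge x_*(0)$. On any finite time interval $F$ is
Lipschitz in $x$ with the constant $L=\max_{i,t}|\lambda_i|$. Thus $x_*$ exists
and is unique, and $\delta=x_*-x$ obeys
$\delta(t)-\delta(s)\le L\int_s^t|\delta|\,dt'$ for $s<t$, also when $x$ has
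upward jumps. As $\delta(0)\le0$, its positive part satisfies
$\delta_+(t)\le L\int_0^t\delta_+\,dt'$. Gronwall's lemma gives $x\ge x_*$,
which is Eq.~(\ref{eq:I}). Conversely, $x_*$ satisfies both inequalities
(\ref{eq:C2}), and they preserve the initial signs $x_*\ge0$ and $x_*-J\ge0$.
The conductances formed from $x_*$ are therefore admissible, reproduce the
trace and attain the bound. They never exceed the true conductances, so that
imposing maximum values $g_{\rm Na}$ and $g_{\rm K}$ would not change the
result.

If the neuron fires periodically, then $x_*(T)\ge\max\{J(T),0\}=x_*(0)$. By the
same comparison, $x_*(t+kT)$ is nondecreasing in the integer $k$, and it is
bounded by the true current $x(t)$. Its limit is a periodic solution of
$\dot x=F(t,x)$, and this solution attains the least value of $\bar P_B$.

The earlier bound amounts to $x\ge\max\{J,0\}$, which allows the Na current to
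vanish during the downstroke. This cannot happen, since Eq.~(\ref{eq:C2}) gives
\begin{eqnarray}
x(t)\;\ge\;x_*(t) &\ge& J(s)\,\frac{V_{\rm Na}-V(t)}{V_{\rm Na}-V(s)}
\exp\left(-\int_s^t\beta_{\rm Na}\,dt'\right)\hspace{0.6cm}(t\ge s).
\label{eq:C3}
\end{eqnarray}
As an illustration, consider an idealized spike which rises linearly from
$-65$ to $35$ mV in 0.5 ms and falls back linearly in 2 ms, with $0\le I\le26$
$\mu$A/cm$^2$. The bound (\ref{eq:C3}) on $x$ follows directly from
Eq.~(\ref{eq:B1}) and is not affected by the corners of this trace. We have
$J>200$ $\mu$A/cm$^2$ just before the peak and $J<0$ throughout the fall. For
the first 1.1 ms of the fall $V\ge-20$ mV, so that the HH rates give
$\beta_{\rm Na}<12e^{-5/2}+1<2$ ms$^{-1}$. The Na entry in this time is at least
\begin{eqnarray}
\frac{200}{15}\int_0^{1.1}(15+50t)\,e^{-2t}\,dt
=\frac{40}{3}\left(20-47.5\,e^{-2.2}\right)>196\ \mbox{nC/cm}^2 .
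\label{eq:C4}
\end{eqnarray}
The earlier bound thus misses more than 24 nJ/cm$^2$, about twice the whole
capacitive minimum of 12.7 nJ/cm$^2$.

Case I also shows which part of the overlap is avoidable. For smooth
conductances, let
$s_1=(V_{\rm Na}-V)(\dot G_{\rm Na}+\beta_{\rm Na}G_{\rm Na})$ and
$s_2=(V-V_{\rm K})(\dot G_{\rm K}+\beta_{\rm K}G_{\rm K})$ measure the opening
of Na and K channels. These are the differences between the two sides of
Eqs.~(\ref{eq:C2}), and so
\begin{eqnarray}
\dot x &=& F(t,x)+\min\{s_1,s_2\}.
\label{eq:C5}
\end{eqnarray}
Apart from the initial value of $x$, heat in excess of the minimum arises only
from the two kinds of channels being {\it opened} at the same time.

Next we turn to cases II and III, which rest on a common estimate. A rise of
$v$ requires $\gamma_1>0$ at some time and a fall requires $\gamma_2>0$, and a
conductance which is once positive stays positive. After the first spike we may
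therefore use the ratio $R=\gamma_1/\gamma_2=y_1/y_2$. For constants $R_\pm>0$
we write $r_\pm=R_\pm/(1+R_\pm)$.

Suppose that $v$ goes from $v_0$ to $v_1$ within $[v_0,v_1]$ while $R\le R_+$.
Equation (\ref{eq:B5}) gives $\dot v\le(\gamma_1+\gamma_2)(r_+-v)$. Hence
$r_+>v_1$, for otherwise $v_1-v$ could decay at most exponentially and would
never vanish. Eliminating either conductance from Eq.~(\ref{eq:B5}) by means of
$\gamma_1\le R_+\gamma_2$, we obtain
\begin{eqnarray}
\gamma_1\ge\frac{r_+\,\dot v}{r_+-v},\qquad
\gamma_2v\ge\psi_+(v)\,\dot v,\qquad
\psi_+(v)=\frac{(1-r_+)\,v}{r_+-v}.
\label{eq:D1}
\end{eqnarray}
Likewise, if $v$ goes from $v_1$ to $v_0$ within $[v_0,v_1]$ while $R\ge R_-$,
then $r_-<v_0$ and
\begin{eqnarray}
\gamma_2v\ge-\psi_-(v)\,\dot v,\qquad
\psi_-(v)=\frac{(1-r_-)\,v}{v-r_-}.
\label{eq:D2}
\end{eqnarray}
These inequalities hold for either sign of $\dot v$, so that the rise and the
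fall need not be monotonic. Integration gives
\begin{eqnarray}
\int_{\rm rise}\gamma_1\,dt &\ge& r_+S_+,\qquad
\int_{\rm fall}\gamma_2\,dt\;\ge\;(1-r_-)S_-,
\label{eq:D3}\\
\int_{\rm rise+fall}\gamma_2v\,dt &\ge& \int_{v_0}^{v_1}(\psi_++\psi_-)\,dv
\nonumber\\
&=& A(r_+-r_-)+r_+(1-r_+)S_++r_-(1-r_-)S_- .
\label{eq:D4}
\end{eqnarray}
All of them are equalities if $R=R_+$ during the rise and $R=R_-$ during the
fall.

In case II we have $y_i(t+T)=e^{\beta T}y_i(t)$. For $t\le t'<t+T$, the
monotonicity of $y_1$ and $y_2$ yields
\begin{eqnarray}
R(t)=\frac{y_1(t)}{y_2(t)}
\le\frac{y_1(t')}{e^{-\beta T}y_2(t')}=e^{\beta T}R(t'),
\label{eq:E1}
\end{eqnarray}
and by periodicity this holds for all $t$ and $t'$. Let $R_-$ be the infimum of
$R$ over the fall $t_1\le t<w$, and put $R_+=e^{\beta T}R_-$. Then $R\le R_+$ at
all times. Thus $r_\pm$ belong to the family (\ref{eq:B10}), and
Eq.~(\ref{eq:D4}) supplies the first three terms of $\Phi$.

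The last term is the cost of the channels left open when the spike ends. Let
$Y=\sup_{t<w}y_2(t)$. For $t$ in the rise and $t'$ in the fall,
$y_1(t)\le y_1(t')\le R(t')Y$. Taking the infimum over $t'$, we get
$Ye^{-\beta t}\ge\gamma_1/R_-$ during the rise, while
$Ye^{-\beta t}\ge\gamma_2$ during the fall. With Eq.~(\ref{eq:D3}) this gives
\begin{eqnarray}
Y\,\frac{1-e^{-\beta w}}{\beta} &\ge& \frac{r_+S_+}{R_-}+(1-r_-)S_- .
\label{eq:E2}
\end{eqnarray}
For $w\le t<T$ we have $\gamma_2\ge Ye^{-\beta t}$ and $v\ge v_0$, so that
\begin{eqnarray}
\int_w^T\gamma_2v\,dt\;\ge\;v_0Y\,\frac{e^{-\beta w}-e^{-\beta T}}{\beta}
\;\ge\;\kappa v_0(1-r_-)\left(S_-+\frac{r_+}{r_-}S_+\right).
\label{eq:E3}
\end{eqnarray}
The sum of Eqs.~(\ref{eq:D4}) and (\ref{eq:E3}) proves Eq.~(\ref{eq:II}). The
minimum exists because $\Phi$ is continuous on the family (\ref{eq:B10}) and
diverges at both of its ends, where $r_+\to v_1$ or $r_-\to v_0$.

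To attain the bound, take any $r_\pm$ of this family and put $R_0=v_0/(1-v_0)$.
Fix $Y$ by equality in Eq.~(\ref{eq:E2}), and $t_1\in(0,w)$ by
$Y(1-e^{-\beta t_1})/\beta=r_+S_+/R_-$. We choose the periodic conductances
\begin{eqnarray}
(\gamma_1,\gamma_2) &=& Ye^{-\beta t}\times
\left\{\begin{array}{ll}
(R_-,\ e^{-\beta T}) & \quad\mbox{for }0\le t<t_1,\\
(R_-,\ 1) & \quad\mbox{for }t_1\le t<w,\\
(R_0,\ 1) & \quad\mbox{for }w\le t<T.
\end{array}\right.
\label{eq:E4}
\end{eqnarray}
They decay at the rate $\beta$ between jumps. Since $R_-<R_0<R_+$, every jump
is upward, including that of $\gamma_1$ at $t=T$, and the pair is admissible.
The ratio $R$ equals $R_+$, $R_-$ and $R_0$ on the three intervals. By the
choice of $t_1$ and $Y$, the solution of Eq.~(\ref{eq:B5}) with $v(0)=v_0$
rises to $v_1$ at $t_1$, falls to $v_0$ at $w$, and stays there until $T$.
Equations (\ref{eq:D4}) and (\ref{eq:E3}) are then equalities, and
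$WT=C\Delta^2\Phi$. The optimal channels open in sudden bursts, in accord with
the bang-bang principle of Ref.~\cite{Stemmler11}. The argument above shows
that no other time course does better.

The cost of a narrow spike can be read off from Eq.~(\ref{eq:B8}). We have
$\psi_+>0$, $\psi_->1$, $v_0(1-r_-)/r_->1-v_0$ and
$r_+S_+\ge\int_{v_0}^{v_1}dv/(1-v)$, whence
\begin{eqnarray}
\Phi &>& A+\kappa\,(1-v_0)\ln\frac{1-v_0}{1-v_1}.
\label{eq:E5}
\end{eqnarray}
The first term is the capacitive minimum. Since $w$ enters $\Phi$ only through
$\kappa$, the least heat per spike diverges exactly as $1/w$ when $w\to0$ at
fixed $T$.

In case III we select, within the $k$th spike, a rise and a later fall during
which $v$ stays in the interval $[v_0,v_1]$ of that spike. Let $R_+$ be the
supremum of $R$ over the rise, $R_-$ its infimum over the fall, and
$\Lambda_k=\ln(R_+/R_-)$. For $t$ in the rise and $t'$ in the fall,
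$R(t)/R(t')\le y_2(t')/y_2(t)$. Hence $\Lambda_k$ is at most the increase of
$\ln y_2$ during the spike. For the $N$ spikes completed in $[0,t]$, with the
origin of time placed after the first spike, it follows that
\begin{eqnarray}
\sum_{k=1}^N\Lambda_k &\le& \beta t+\ln\frac{\gamma_2(t)}{\gamma_2(0)} .
\label{eq:F1}
\end{eqnarray}
As $\gamma_2$ is bounded, the mean $\bar\Lambda$ of the $\Lambda_k$ satisfies
$\limsup\bar\Lambda\le\beta/f$.

We now express the cost of one spike through its $\Lambda$. With
$u=\ln[v/(1-v)]$ and $u_c=\frac12\ln(R_+R_-)$, the integrand of
Eq.~(\ref{eq:D4}) is $\psi_++\psi_-=M(\Lambda,|u-u_c|)$, where
\begin{eqnarray}
M(\Lambda,d)=\frac12\coth\frac{\Lambda-2d}{4}+\frac12\coth\frac{\Lambda+2d}{4}
=\frac{\sinh(\Lambda/2)}{\cosh(\Lambda/2)-\cosh d}
\label{eq:F2}
\end{eqnarray}
for $0\le d<\Lambda/2$. The first form shows that $M$ is convex and decreasing
in $\Lambda$, and the second that it is increasing in $d$. The set of $v$ for
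which $|u-u_c|\le d$ has the length
\begin{eqnarray}
\frac{\sinh d}{\cosh d+\cosh u_c} &\le& \tanh\frac d2 .
\label{eq:F3}
\end{eqnarray}
Since $r_-<v_0<v_1<r_+$, this implies $A<\rho_\Lambda\equiv\tanh(\Lambda/4)$.
It also implies that the increasing rearrangement of $|u-u_c|$ on $[v_0,v_1]$,
as a function of $\sigma\in(0,A)$, is at least $2\artanh\sigma$. Therefore
\begin{eqnarray}
\int_{v_0}^{v_1}(\psi_++\psi_-)\,dv
&\ge& \int_0^AM(\Lambda,2\artanh\sigma)\,d\sigma
\;=\;\int_0^A\frac{\rho_\Lambda(1-\sigma^2)}{\rho_\Lambda^2-\sigma^2}\,d\sigma
\nonumber\\
&=& A\rho_\Lambda+(1-\rho_\Lambda^2)\artanh\frac{A}{\rho_\Lambda}
\;\equiv\;\varepsilon(\Lambda).
\label{eq:F4}
\end{eqnarray}
Like $M$, the function $\varepsilon$ is convex and decreasing, and it diverges
as $\Lambda$ decreases to $4\artanh A$. Jensen's inequality gives
$\int_0^t\gamma_2v\,dt'\ge N\varepsilon(\bar\Lambda)$. The left-hand side grows
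at most linearly in $t$, which forces $\beta/f>4\artanh A$, that is, $A<\rho$.
Dividing by $t$ and letting $t\to\infty$, we obtain
$W\ge fC\Delta^2\varepsilon(\beta/f)$, which is Eq.~(\ref{eq:III}). Equality
holds for the conductances (\ref{eq:E4}) with $w=T=1/f$, $v_0=(1-A)/2$,
$v_1=(1+A)/2$ and $r_\pm=(1\pm\rho)/2$, as is seen by substituting these values
into Eq.~(\ref{eq:B8}). We note that $\tanh(\Lambda/4)$ is the same function
that appears in Birkhoff's contraction theorem \cite{Birkhoff57}.

Thus no irregular or bursting train is cheaper than the best periodic one. The
heat per spike tends to the capacitive minimum as $f\to0$, and it diverges at
the limiting rate $f_c=\beta/(4\artanh A)$. For $A=3/4$ we have
$f_c=\beta/(2\ln7)\simeq\beta/3.89$, and Eq.~(\ref{eq:III}) is about 1.37 times
the capacitive minimum at $f=\beta/5$ and 2.1 times at $f=\beta/4$.

References \cite{Moujahid11,Hasegawa11} also discuss coupled neurons. Equation
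(\ref{eq:I}) applies to each neuron of a network, or each compartment of an
axon, once the coupling currents are included in $I$. Equation (\ref{eq:III})
extends to a periodic train traveling with speed $\theta$ along a uniform axon,
provided that $W$ includes the heat of the axial current, as in
Ref.~\cite{Ju16}. If $D\,\partial_z^2V$ is added to the right-hand side of
Eq.~(\ref{eq:A1}), the left-hand side of Eq.~(\ref{eq:B5}) becomes
$\dot v-\tau\ddot v$ with $\tau=D/(C\theta^2)$. The identity
\begin{eqnarray}
\gamma_1(1-v)^2+\gamma_2v^2+\tau\dot v^2
&=& \gamma_2v+\frac{d}{dt}\left[v-\frac{v^2}{2}-\tau(1-v)\dot v\right]
\label{eq:G1}
\end{eqnarray}
shows that $W=C\Delta^2\,\overline{\gamma_2v}$ still holds. Let $v_0$ and $v_1$
be the extreme values of $v$, and put $R_-=\inf R$ and $R_+=e^{\beta T}R_-$. By
Eq.~(\ref{eq:E1}), $R_-\le R\le R_+$. If $r_+\le v_1$, the nonnegative function
$\eta=v_1-v$ would satisfy
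$\tau\ddot\eta-\dot\eta\le(\gamma_1+\gamma_2)\eta$ and have a zero, so that it
would vanish identically by the strong maximum principle. Hence $r_+>v_1$, and
similarly $r_-<v_0$. Equations (\ref{eq:D1}) and (\ref{eq:D2}) hold with
$\dot v$ replaced by $\dot v-\tau\ddot v$. Since $\dot v=0$ at the extrema,
integration by parts adds to the right-hand side of Eq.~(\ref{eq:D4}) the term
\begin{eqnarray}
\tau\int_{\rm rise}\psi_+'(v)\,\dot v^2\,dt
-\tau\int_{\rm fall}\psi_-'(v)\,\dot v^2\,dt,
\label{eq:G2}
\end{eqnarray}
which is positive because $\psi_+$ increases and $\psi_-$ decreases. Equation
(\ref{eq:F4}) with $\Lambda=\beta T$ then gives Eq.~(\ref{eq:III}) as a strict
inequality, with $f=1/T$ and $A=v_1-v_0$, at every speed.

To sum up, the positivity of the Joule heat noted in Ref.~\cite{Hasegawa11} has
been sharpened to the three exact minima (\ref{eq:I}), (\ref{eq:II}) and
(\ref{eq:III}). Each of them contains a cost of current overlap, which the
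capacitive minimum omits and which no kinetics with the given closing rates can
remove. They are minima over all admissible conductances, and we do not claim
that the particular forms $m^3h$ and $n^4$ attain them. For a fixed nonzero
leakage, Eqs.~(\ref{eq:II}) and (\ref{eq:III}) remain valid but need not be
attained, and the terms subtracted in Eq.~(\ref{eq:B7}) may outweigh them. They
also employ a single rate $\beta$, and are most informative when the Na and K
channels close at similar rates. For the squid axon, where $\beta_{\rm Na}$
exceeds 20 ms$^{-1}$ at $-75$ mV, one should use Eq.~(\ref{eq:I}), which is
free from these restrictions and can be evaluated from a recorded trace without
knowing how the channels open.

\begin{thebibliography}{99}
\bibitem{Note}
Conductances are taken to be right-continuous, and inequalities for their
derivatives are understood as inequalities between measures. The jumps in
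Eq.~(\ref{eq:E4}) are not essential. Convolution in time with a narrow smooth
probability density keeps $e^{\beta t}\gamma_i$ nondecreasing and changes
$\gamma_i$ arbitrarily little in the mean over a period. It therefore changes
the periodic solution of the linear equation (\ref{eq:B5}), and $W$,
arbitrarily little.
\end{thebibliography}

\end{document}
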